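\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\mean}{mean}

\begin{document}

\title{On Independent Spanning Trees of Directed Graphs:\\ The Fractional Conjecture and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spanning trees with a common root $s$ are independent if, for each vertex $v$, their paths from $s$ to $v$ share only $s$ and $v$. Zehavi and Itai conjectured that every $k$-connected graph has $k$ independent spanning trees, and Frank made the corresponding conjecture for directed graphs. The first is known for $k\le 4$, and the second is false for every $k\ge 3$. In this paper we prove that both conjectures hold fractionally, for every $k$ and without any loss. If each vertex of a directed graph is reached from $s$ by $k$ internally disjoint paths, then there is a random spanning tree in which, for every $v$, each edge and each vertex other than $s$ and $v$ lies on the path to $v$ with probability at most $1/k$. This is optimal and characterizes rooted $k$-connectivity. For undirected graphs with $n$ vertices, the previous bound on this probability was $O((\log n)/k)$, by a method that cannot do better. For directed graphs we know of no previous bound below $1/2$. As an application, $O(k\log n/\varepsilon^2)$ spanning trees give the guarantees of $k$ independent spanning trees up to a factor of $1+\varepsilon$.
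\end{abstract}

\section{Introduction}

Let $G=(V,E,s)$ be a \emph{flow graph}, that is, a directed graph (digraph) with a start vertex $s$. We assume that $G$ has no loops or parallel edges, and we let $n=|V|$. We say that $G$ is \emph{$k$-connected from $s$} if, for every $v\neq s$, there are $k$ distinct paths from $s$ to $v$ that pairwise share only their ends. A \emph{spanning tree} $T$ of $G$ is rooted at $s$ and directed away from it, and $T[s,v]$ is its path to $v$. Spanning trees $T_1,\dots,T_k$ are \emph{independent} if, for every $v\ne s$, no two of the paths $T_i[s,v]$ share an edge or a vertex other than $s$ and $v$. An undirected graph is treated as a digraph with both orientations of each edge.

Independent spanning trees were introduced by Itai and Rodeh~\cite{IR} as a tool for reliable broadcast: a message sent along $k$ such trees survives any $k-1$ vertex failures. Zehavi and Itai~\cite{ZI} conjectured that every $k$-connected undirected graph has $k$ independent spanning trees at every root. This has been proved for $k=2$~\cite{IR}, for $k=3$~\cite{CM,ZI}, for $k=4$~\cite{CLY}, for planar graphs (see~\cite{HuckPlanar}), and for binomial random graphs~\cite{DFKPY}. In general graphs, $\Omega(k/\log^2 n)$ independent spanning trees can be obtained from disjoint connected dominating sets~\cite{CGGHK}.

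Frank conjectured, more generally, that a digraph that is $k$-connected from $s$ has $k$ independent spanning trees. Whitty~\cite{Whitty} proved this for $k=2$. In that case the two trees can be read off a linear order of the vertices, namely a directed $st$-numbering~\cite{CR} or a low-high order~\cite{GT}: one tree goes up in the order and the other goes down. Huck proved the conjecture for acyclic digraphs~\cite{HuckAcyclic} and disproved it for every $k\geq 3$~\cite{HuckDisproof}.

A tree chosen uniformly from $k$ independent spanning trees routes each vertex $v$ through any given other vertex with probability at most $1/k$. The \emph{fractional relaxation} of the two conjectures asks for an arbitrary distribution on spanning trees with this property. For undirected graphs, Censor-Hillel, Ghaffari and Kuhn~\cite{CGK} constructed a fractional packing of connected dominating sets of size $\Omega(k/\log n)$. This gives probability $O((\log n)/k)$, and they showed that larger packings need not exist. For general digraphs we know of no bound better than the $1/2$ that follows from Whitty's theorem, however large $k$ is.

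In this paper we settle the fractional relaxation of both conjectures.

\begin{theorem}\label{thm:main}
A flow graph $G=(V,E,s)$ is $k$-connected from $s$ if and only if there is a random spanning tree $T$ of $G$ such that, for every $v\neq s$, each edge and each vertex other than $s$ and $v$ lies on $T[s,v]$ with probability at most $1/k$.
\end{theorem}

So the obstruction found by Huck is purely one of integrality. In Section~\ref{sec:applications} we derive the following consequences for digraphs that are $k$-connected from $s$.
\begin{itemize}
\item There are $O(k\log n/\varepsilon^2)$ spanning trees such that each edge, and each vertex other than $s$ and $v$, lies on at most a $(1+\varepsilon)/k$ fraction of their paths to $v$.
\item There are $O(k^2\log n)$ spanning trees that together tolerate any $k-1$ vertex failures.
\item If every vertex $v$ puts its own costs on the other vertices, then there is a single tree in which the paths incur at most a $1/k$ fraction of the total cost.
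\end{itemize}
We do not resolve the integral conjecture of Zehavi and Itai. Our proof is also not algorithmic, since it uses Brouwer's fixed point theorem.

The proof replaces the linear order of the case $k=2$ by a vector $x_v\in\R^k$ at each vertex. An edge between $v$ and $u$ may serve tree $i$ only if $x_u-x_v$ is largest in coordinate $i$. This is a tropical~\cite{DS} counterpart of the convex embeddings of Linial, Lov\'asz and Wigderson~\cite{LLW} and of Cheriyan and Reif~\cite{CR}. It is also the optimality condition of the assignment problem. If all the maxima were unique, the trees would be independent, so the difficulty lies in breaking ties. A fixed point argument (Section~\ref{sec:split}) breaks some ties in one strongly connected part of the graph, but the remaining ties can depend on each other cyclically. We remove these cycles by passing to a covering graph, as in the voltage construction of Gross~\cite{Gross}. In Section~\ref{sec:resolve} we show that repeating the two operations breaks all ties. In Section~\ref{sec:trees} we return to $G$ by averaging over the sheets of the covers, in the manner of F{\o}lner~\cite{Folner}.

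\section{Preliminaries}\label{sec:prelim}

We fix $k\ge1$ and call the elements of $[k]=\{1,\dots,k\}$ \emph{colors}. It is convenient to direct all paths toward the root, so in Section~\ref{sec:trees} we will reverse the edges of $G$. For a vertex set $X$ in a digraph, $N(X)$ is the set of vertices outside $X$ that are heads of edges leaving $X$.

\paragraph{Networks.}
Consider a loopless digraph in which each edge $e$ has a nonempty \emph{list} $L(e)\subseteq[k]$. A vertex is a \emph{sink} if no edge leaves it, and is \emph{inner} otherwise. A \emph{cluster} is a strongly connected component that consists of inner vertices. The digraph is a \emph{network} if every cluster $C$ is finite and satisfies the following conditions.
\begin{itemize}
\item[(N1)] Exactly $k$ edges leave each vertex of $C$.
\item[(N2)] Edges with both ends in $C$ have list $[k]$. Edges from $C$ to the same vertex have the same list.
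\item[(N3)] For every nonempty $X\subseteq C$ and every $I\subseteq[k]$, at least $|I|$ vertices of $N(X)$ are heads of edges from $X$ whose lists meet $I$.
\end{itemize}
The vertices of $N(C)$ are the \emph{exits} of $C$. The \emph{weight} of $C$ is the total size of the lists of the edges with tail in $C$. A cluster is \emph{finished} if it is a single vertex and all these lists are singletons. By (N1) and (N3), such a vertex has exactly one outgoing edge of each color. A network is finished if all its clusters are.

\paragraph{Potentials and covers.}
A \emph{potential} $x$ on a network $H$ assigns a vector $x_v\in\R^k$ to each vertex $v$. It gives each edge $e=(v,u)$ a length and a new list,
\[
\ell_x(e)=\max_{i\in L(e)}\big(x_u(i)-x_v(i)\big),\qquad
L_x(e)=\argmax_{i\in L(e)}\big(x_u(i)-x_v(i)\big).
\]
A set of vertices is \emph{level} if the difference of any two of their vectors has all coordinates equal. The potential is \emph{valid at} a cluster $C$ if (N3) holds with the new lists for every nonempty level set $X\subseteq C$. It is \emph{valid} if it is valid at every cluster. It \emph{preserves} $C$ if no edge with tail in $C$ changes its list. In that case $C$ is level and $x$ is valid at $C$. Note that every potential preserves a finished cluster.

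The \emph{cover} $H^x$ has a vertex $(v,t)$ for each vertex $v$ of $H$ and each $t\in\R$. For each edge $e=(v,u)$ and each $t$, it has an edge from $(v,t)$ to $(u,t+\ell_x(e))$ with list $L_x(e)$. Multiplying $x$ by a positive number changes the cover only by an isomorphism. If $x_v$ is the same for all $v$, the cover consists of disjoint copies of $H$.

\begin{lemma}\label{lem:cover}
If $x$ is valid, then $H^x$ is a network. If $x$ preserves a cluster $C$, then the clusters of $H^x$ over $C$ are copies of $C$, with the same lists and with one exit over each exit of $C$. Otherwise, they all have smaller weight than $C$.
\end{lemma}
\begin{proof}
A cycle of $H^x$ projects to a closed walk of length $0$ inside a cluster of $H$. Each edge $(v,u)$ of this walk has length at least the mean of the coordinates of $x_u-x_v$, with equality only if $\{u,v\}$ is level. These means sum to $0$. So the walk is level, its edges keep the list $[k]$, and $t-x_v(1)$ is constant along the cycle. Hence each cluster of $H^x$ projects injectively onto a level subset of a cluster of $H$. Edges from a level subset to a common vertex get the same new list, and their lifts from one cluster have a common head. This gives (N1) and (N2), and validity gives (N3).

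If $C$ is preserved, then $\{(v,t+x_v(1)):v\in C\}$ is a copy of $C$ for each $t$. If it is not, then a cluster over $C$ either misses a vertex of $C$ or contains the tail of an edge whose list has shrunk.
\end{proof}

\paragraph{Resolvable networks.}
A \emph{piece} of a network is a finite network obtained as follows. We choose finitely many clusters, keep all edges with tail in them, and keep a finite set of vertices that includes the ends of these edges. The vertices outside the chosen clusters become sinks. Isolated sinks have no effect on our arguments, and we add or delete them freely.

We define \emph{resolvable} finite networks inductively. A finished network is resolvable, and has \emph{rank} $0$. Any other finite network $H$ is resolvable if it has a valid potential $x$ such that every piece of $H^x$ is resolvable. Its rank is the least ordinal $\alpha$ for which $x$ can be chosen so that all these pieces have rank less than $\alpha$.

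\begin{lemma}\label{lem:closure}
Pieces and finite disjoint unions of resolvable networks are resolvable.
\end{lemma}
\begin{proof}
A valid potential on $H$ restricts to a valid potential on a piece of $H$, and the pieces of the resulting cover are pieces of $H^x$. For a disjoint union we use induction on the largest rank. We apply to each part a potential that witnesses its rank, or the zero potential if the part is finished.
\end{proof}

\section{Splitting a cluster}\label{sec:split}

Throughout this section $C$ is an unfinished cluster. For an exit $b$, let $L(b)$ be the list of the edges from $C$ to $b$. For $u\in C$, let $L(u)=[k]$.

Consider the bipartite graph that joins each exit $b$ to the colors in $L(b)$. We call its connected components the \emph{bundles} of $C$. By (N3) with $X=C$, every bundle has at least as many exits as colors. A bundle is \emph{passive} if one of its exits has a singleton list, and is \emph{active} otherwise. Vectors $y_b\in\R^k$, given for the exits $b$ of a bundle, are \emph{aligned} if there is a $z\in\R^k$ such that $y_b-z$ is constant on $L(b)$ for each of these exits.

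\begin{lemma}\label{lem:generic}
If the coordinates of the vectors $y_b$ are linearly independent over $\Q$, then they are not aligned on any active bundle.
\end{lemma}
\begin{proof}
An active bundle has at least as many edges as vertices, so it contains a cycle $i_0,b_1,i_1,\dots,b_m,i_m=i_0$. Aligned vectors satisfy $\sum_j\big(y_{b_j}(i_j)-y_{b_j}(i_{j-1})\big)=0$.
\end{proof}

Our goal is to show that if vectors $y_b$ on the exits are not aligned on any active bundle, then, after scaling them bundle by bundle, we can extend them to $C$ so that $C$ is not preserved. We fix such vectors $y_b$.

\subsection{Configurations and free sets}

For each passive bundle, choose an exit $b$ with a singleton list $\{a\}$ and a vertex $v\in C$ with an edge to $b$. We say that color $a$ is \emph{pinned} at $v$. Let $U_v$ be the set of colors that are not pinned at $v$. This set is nonempty: if $|C|\geq 2$ then $v$ has edges to at most $k-1$ exits, and if $|C|=1$ then there are fewer than $k$ bundles, because $C$ is unfinished. Let
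\[
D_v=\big\{z\in[0,1]^k \;:\; \min_i z(i)=0,\ \text{and } z(a)=1 \text{ for all } a\notin U_v\big\}.
\]
A \emph{configuration} is a point $x\in\prod_{v\in C}D_v$. We extend it to the exits by setting $x_b=\gamma_A(x)\,y_b$, where $A$ is the bundle of $b$. Here $\gamma_A(x)=0$ if $A$ is passive. If $A$ is active, then $\gamma_A(x)$ is the minimum of $1-x_v(i)$ over all $v\in C$ and all colors $i$ of $A$. Note that a subset of $C$ is level exactly when its vectors are equal.

For $v\in C$ and $u\in C\cup N(C)$, adjacent or not, define
\[
S(v,u)=\argmax_{i\in L(u)}\big(x_u(i)-x_v(i)\big).
\]
Adding the two differences shows that, for $v,u\in C$ and $u'\in C\cup N(C)$,
\begin{equation}\label{eq:compose}
S(v,u)\cap S(u,u')\neq\emptyset\quad\Longrightarrow\quad S(v,u')=S(v,u)\cap S(u,u').
\end{equation}
For a nonempty level set $X\subseteq C$ we write $S(X,u)$ for the common value of $S(v,u)$, $v\in X$, and we let $N_I(X)=\{u\in N(X):S(X,u)\cap I\neq\emptyset\}$. We call $X$ \emph{deficient} if $|N_I(X)|<|I|$ for some $I$. Thus $x$ is valid at $C$ if and only if no set is deficient.

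Fix a linear order of $C$, and let $W(w)$ consist of $w$ and the vertices before it. If $x$ is not valid, its \emph{critical vertex} is the first $w$ such that $W(w)$ contains a deficient set. Every deficient subset of $W(w)$ then contains $w$.

For a nonempty level set $Y$, let $\Gamma(Y)$ be the following digraph on $C\cup N(C)\cup[k]$. It has all edges with tail in $Y$, and an edge from $u$ to color $i$ whenever $u\in (C\cup N(C))\setminus Y$ and $i\in S(Y,u)$. Given $w\in C$, let $Y=\{u\in W(w):x_u=x_w\}$. A set $J$ of colors is \emph{free at $w$} if $\Gamma(Y)$ contains paths from $w$ to all the colors of $J$ that pairwise share only $w$. The free sets are the independent sets of a matroid on $[k]$, namely a gammoid (see~\cite{Oxley}). Recall that a \emph{coloop} is an element whose addition to any independent set leaves it independent.

\begin{lemma}\label{lem:coloop}
Let $w$ be the critical vertex of $x$. Then $[k]$ is not free at $w$, every color pinned at $w$ is a coloop, and there is a coloop $i$ with $x_w(i)<1$.
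\end{lemma}
\begin{proof}
Let $r$ be the rank function of the matroid. If $w\in X\subseteq Y$, then a path of $\Gamma(Y)$ from $w$ to a color in $I$ leaves $X$ through a vertex of $N_I(X)$. Hence $r(I)\le |N_I(X)|$. Since some such $X$ is deficient, $r([k])<k$. If $a$ is pinned at $w$ through the exit $b$, then the path $w,b,a$ can be added to any family of paths to other colors. So $a$ is a coloop.

By Menger's theorem, a set $Z\not\ni w$ of size $r([k])$ separates $w$ from the colors in $\Gamma(Y)$. Let $X$ be the set of vertices of $Y$ that are reachable from $w$ avoiding $Z$, and let $I=[k]\setminus Z$. Then $N_I(X)\subseteq Z$, so
\[
k>r([k])\ \geq\ |N_I(X)|+k-|I|\ \geq\ r(I)+k-|I|.
\]
It follows that $|N_I(X)|<|I|$ and that every color outside $I$ is a coloop.

Suppose, for contradiction, that $I$ contains every color $i$ with $x_w(i)<1$. We claim that each $u\in N(X)$ with $L(u)\cap I\neq\emptyset$ belongs to $N_I(X)$, which contradicts (N3). This is clear unless $x_w(i)=1$ for all $i\in S(w,u)$, so assume the latter. If $u\in C$, then $x_u-x_w$ is at most $0$ on $S(w,u)$, and at least $0$ at a color $j$ with $x_w(j)=0$. Then $j\in S(w,u)$, which is impossible. So $u$ is an exit, and its bundle $A$ has $\gamma_A(x)=0$. Hence $S(w,u)$ is the set of colors that minimize $x_w$ on $L(u)$. This minimum is $1$, so $S(w,u)=L(u)$, which meets $I$.
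\end{proof}

The next lemma shows that free sets stay free when new ties appear. This is not immediate, because the set $Y$ may grow.

\begin{lemma}\label{lem:monotone}
Let $w$ be the critical vertex of $x$. Let $x'$ be a configuration whose sets $S'(v,u)$ satisfy $S'(v,u)\supseteq S(v,u)$ for all $v$ and $u$. Then every set $J$ that is free at $w$ for $x$ is also free at $w$ for $x'$.
\end{lemma}
\begin{proof}
Let $W=W(w)$. We construct paths $P_i$, $i\in J$, that start at $w$, pairwise share only $w$, and have all their vertices in $W$ except the last one, such that $i\in S(w,u)$ for every vertex $u$ of $P_i$. This suffices. Indeed, if we cut each $P_i$ at its first vertex outside $\{u\in W:x'_u=x'_w\}$, we obtain paths showing that $J$ is free for $x'$.

We build the paths in rounds, and we may permute their indices in each round. We maintain that $S(w,u)$ only shrinks as $u$ moves along a path, and that $i\in S(w,u_i)$ for the current last vertex $u_i$ of $P_i$. Initially we take the paths that show that $J$ is free, without their final edges. For $u\in C$, let $\rho(u)=\max(x_u-x_w)-\mean(x_u-x_w)$, where the maximum and the mean are over the $k$ coordinates. For $u,u'\in C$ we have
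\begin{equation}\label{eq:rho}
S(w,u)\cap S(u,u')\ne\emptyset\ \text{ and }\ x_{u'}\neq x_u\quad\Longrightarrow\quad \rho(u')>\rho(u).
\end{equation}

While some $u_i$ lies in $W$, let $p$ be such a vertex with minimum $\rho(p)$. We \emph{process} the class $Y'=\{u\in W:x_u=x_p\}$, as follows. Let
\[
J'=\{j\in J: j\in S(w,p)\cap S(p,u_j)\}.
\]
This set includes every $j$ with $u_j\in Y'$. We claim that $\Gamma(Y')$ contains $|J'|$ disjoint paths from $\{u_j:j\in J'\}$ to $J'$. Let $Z$ separate these two sets, let $I=J'\setminus Z$, and let $X$ be the set of vertices of $Y'$ that are reachable from the first set avoiding $Z$. If $X\neq\emptyset$, then $N_I(X)\subseteq Z$. Also, $X$ is not deficient, since $w\notin X$. So $|Z|\geq|I|+|J'\setminus I|=|J'|$. If $X=\emptyset$, then $Z$ contains $u_j$ or $j$ for each $j\in J'$, and again $|Z|\ge|J'|$. The claim follows from Menger's theorem.

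We append these paths, without their final edges, to the paths $P_j$, $j\in J'$. We index each resulting path by the color it reached. If it reached $j$ and now ends at $u$, then $j\in S(w,p)\cap S(p,u)$, and this set equals $S(w,u)$ by~\eqref{eq:compose}. So the invariants on $S$ hold. Moreover, $u\neq u_l$ for all $l\in J\setminus J'$, since $l\in S(w,u_l)$ would otherwise imply $l\in J'$. If $u\in W$, then $\rho(u)>\rho(p)$ by~\eqref{eq:rho}. Hence the classes are processed in nondecreasing order of $\rho$, starting with the class of $w$, and no path enters a class after it has been processed. All vertices of the paths other than the last ones lie in processed classes. Therefore the paths remain disjoint, and the process terminates.
\end{proof}

\subsection{The fixed point argument}

\begin{lemma}\label{lem:split}
Let $C$ be an unfinished cluster, and let $y_b$, $b\in N(C)$, be vectors that are not aligned on any active bundle. Then there are numbers $\gamma_A\ge0$, one for each bundle $A$, and vectors $x_v$, $v\in C$, with the following property. If we set $x_b=\gamma_A y_b$ for each exit $b$ of each bundle $A$, then $x$ is valid at $C$ and does not preserve $C$.
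\end{lemma}
\begin{proof}
First we show that no configuration $x$ preserves $C$. Otherwise all vertices of $C$ have the same vector $z$, and $\gamma_A(x)y_b-z$ is constant on $L(b)$ for each exit $b$ of each bundle $A$. Since the $y_b$ are not aligned on active bundles, $\gamma_A(x)=0$ for every $A$. So $z$ is constant on each list, and hence on the colors of each bundle. Every bundle has a color $i$ with $z(i)=1$. For a passive bundle this is its pinned color, and for an active bundle it follows from $\gamma_A(x)=0$. Thus all coordinates of $z$ are $1$, contrary to the definition of $D_v$.

It remains to find a valid configuration. Suppose that there is none. The configurations form a compact polyhedron, and all coordinates $x_u(i)$ are continuous piecewise linear functions on it. So we can triangulate it in such a way that all the sets $S(v,u)$ are constant on the relative interior of each simplex. By continuity, these sets can only grow when we pass to a face. We label the barycenter $x$ of each simplex by a pair $(w,i)$, where $w$ is the critical vertex of $x$, and $i$ is a coloop at $w$ with $x_w(i)<1$. Lemma~\ref{lem:coloop} provides such a color, and $i\in U_w$.

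We claim that there is no vertex $w$ for which a simplex of the barycentric subdivision carries all the labels $(w,i)$, $i\in U_w$. Otherwise, let $x^1,\dots,x^m$ be barycenters with these labels $(w,i_1),\dots,(w,i_m)$, listed so that the simplex of $x^{j+1}$ is a face of the simplex of $x^j$. If $\{i_1,\dots,i_j\}$ is free at $w$ for $x^j$, then it is free for $x^{j+1}$ by Lemma~\ref{lem:monotone}, and we may add the coloop $i_{j+1}$ to it. By induction, $U_w$ is free for $x^m$. The pinned colors are coloops, so $[k]$ is free for $x^m$. This contradicts Lemma~\ref{lem:coloop}.

Map each barycenter to the unit vector indexed by its label, and extend this map affinely over the barycentric subdivision. We obtain continuous functions $f_w(i)\ge0$, for $w\in C$ and $i\in U_w$, whose sum is $1$. By the claim, at every point each vector $f_w$ has a zero coordinate. Also, $f_w(i)>0$ implies $x_w(i)<1$.

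We identify $D_w$ with the probability simplex on $U_w$, by the homeomorphism that maps $x_w$ to the vector $p_w$ proportional to $(1-x_w(i))_{i\in U_w}$. Let $g_w(i)=\max_j f_w(j)-f_w(i)$ and $c_w=\sum_i g_w(i)$. By Brouwer's theorem, the map that replaces each $p_w$ by $(p_w+g_w)/(1+c_w)$ has a fixed point, at which $g_w=c_wp_w$ for all $w$. Choose $w$ with $f_w\neq0$, and let $i$ maximize $f_w(i)$. Then $c_w>0$, $p_w(i)>0$ and $g_w(i)=0$, a contradiction.
\end{proof}

\section{Resolving a network}\label{sec:resolve}

In this section we show that every finite network is resolvable. We add its clusters one at a time, using the following statement.

\begin{lemma}\label{lem:add}
Let $C$ be a cluster of a finite network $H$ such that no edge enters $C$ from outside. If $H-C$ is resolvable, then so is $H$.
\end{lemma}

We prove Lemma~\ref{lem:add} by induction on the weight of $C$. For finished clusters we show that any number of them, with no entering edges, can be added to a resolvable network. This follows by induction on the rank of that network: we extend its potential arbitrarily, and each piece of the cover has the same form with smaller rank.

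For the rest of this section we fix an unfinished cluster $C$, with its lists and exits, and we assume Lemma~\ref{lem:add} for all smaller weights. Adding clusters in reverse topological order then gives the following.
\begin{itemize}
\item[$(*)$] Let $X$ be a union of clusters of a finite network $K$, each of smaller weight than $C$, such that no edge enters $X$ from outside. If $K-X$ is resolvable, then so is $K$.
\end{itemize}

The natural plan is to resolve $H-C$ step by step, and to apply Lemma~\ref{lem:split} at the first step that affects $C$. But that lemma requires all active bundles to be affected in the same step, and it scales them by different factors. We meet both requirements by using covers in which different bundles lead to different copies of $H-C$.

\subsection{Synchronizing the bundles}

A \emph{marked network} is a finite network in which some clusters are designated as \emph{probes}. Each probe is a copy of $C$ (with its lists and exits) that no edge enters from outside, and it \emph{watches} a specified set of its active bundles. A \emph{move} in a marked network $M$ is a pair $(x,B)$, where $B$ is a set of probes and $x$ is a valid potential on the network $M-B$ obtained by deleting them, such that
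\begin{itemize}
\item[(i)] $x$ preserves every probe outside $B$, and
\item[(ii)] $x$ is not aligned on any watched bundle of any probe in $B$.
\end{itemize}
By Lemma~\ref{lem:cover}, the probes outside $B$ lift to probes of $(M-B)^x$, which watch the same bundles. We say that $M$ is \emph{synchronizable} if it is finished and has no probes, or, inductively, if it has a move such that every piece of $(M-B)^x$ is synchronizable. Ranks are defined as before. Lemma~\ref{lem:closure} holds for synchronizable networks with the same proof. A resolvable network is a synchronizable network without probes.

Let $A$ be an active bundle. An \emph{$A$-tuple} in a marked network $R$ assigns distinct vertices of $R$, none of them in a probe, to the exits of $A$. A probe is \emph{open at $A$} if it does not watch $A$ and its exits in $A$ are sinks that are entered only from this probe. To \emph{attach} such a probe to an $A$-tuple means to identify these sinks with the vertices of the tuple, and to let the probe watch $A$. Given a marked network $M$, a set $Q$ of its probes that are open at $A$, and an $A$-tuple $F$ in $R$, we form the marked network $M*R$ by attaching each probe of $Q$ to $F$ in its own new copy of $R$.

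\begin{lemma}\label{lem:join}
If $M$ and $R$ are synchronizable, then so is $M*R$.
\end{lemma}
\begin{proof}
We use induction on the rank of $M$. If it is $0$, then $M*R=M$. Otherwise let $(x,B)$ be a move that witnesses the rank of $M$. Let $M'=(M-B)*R$, formed with the probes of $Q\setminus B$. We define a potential $x^*$ on $M'$. On the copy of $R$ that belongs to a probe $q$, it is constant and equal to the vector $x_v$ of some $v\in q$. Elsewhere it equals $x$. Then $x^*$ is valid and preserves all probes of $M'$. In the cover, each lift of $q$ is attached to its own copy of $R$. Hence every piece of $(M')^{x^*}$ is a piece of $P*R$ for some piece $P$ of $(M-B)^x$. By induction,
\begin{equation}\label{eq:outer}
\text{every piece of $(M')^{x^*}$ is synchronizable.}
\end{equation}

The probes of $Q\cap B$ must wait until their copies of $R$ affect the bundle $A$. To handle this we prove a more general claim. Let $R'$ be a marked network, and let $\E$ be a finite family of $A$-tuples in $R'$. Let $K(R',\E)$ consist of
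\begin{itemize}
\item a copy $R'_q$ of $R'$ for each $q\in Q\cap B$, and
\item for each $F'\in\E$, a copy $M_{F'}$ of $M'$ with the probes of $B$ put back, in which each $q\in Q\cap B$ is attached to $F'$ in $R'_q$.
\end{itemize}
Since $K(R,\{F\})=M*R$, it suffices to show that $K(R',\E)$ is synchronizable whenever $R'$ is. We use induction on the rank of $R'$.

If this rank is positive, let $(x',B')$ be a move that witnesses it. If it is $0$, let $B'=\emptyset$, and let $x'$ have coordinates that are linearly independent over $\Q$. In both cases $x'$ is valid. Let $\E_0$ be the family of tuples in $\E$ on which $x'$ is aligned. For $F'\in\E_0$, let $z_{F'}$ be a vector that shows this. By Lemma~\ref{lem:generic}, $\E_0$ is empty if $R'$ has rank $0$. We make the following move in $K(R',\E)$.
\begin{itemize}
\item In each $R'_q$, delete $B'$ and use $x'$.
\item In each $M_{F'}$ with $F'\notin\E_0$, delete $B$ and use $x^*$.
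\item In each $M_{F'}$ with $F'\in\E_0$, delete nothing and use the constant vector $z_{F'}$.
\end{itemize}
The potential is valid, and it satisfies (i) by the choice of $z_{F'}$. It satisfies (ii) because $(x,B)$ and $(x',B')$ are moves and $x'$ is not aligned on the tuples outside $\E_0$.

After the deletions, no edge joins a copy $M_{F'}$ with $F'\notin\E_0$ to the rest. Its cover is $(M')^{x^*}$, to which \eqref{eq:outer} applies. In the cover of the rest, each $M_{F'}$ with $F'\in\E_0$ lifts to disjoint copies of itself. Each of these is attached to a tuple over $F'$, and this tuple is the same for all $q\in Q\cap B$. So every piece of this cover is a piece of some $K(P,\E')$, where $P$ is a piece of $(R'-B')^{x'}$. If $R'$ has positive rank, then $K(P,\E')$ is synchronizable by induction. If $R'$ has rank $0$, then $\E'$ is empty and $K(P,\E')$ is finished and has no probes. Taking disjoint unions completes the proof.
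\end{proof}

\begin{lemma}\label{lem:sync}
Let $H$ be as in Lemma~\ref{lem:add}, with $H-C$ resolvable. If we make $C$ a probe that watches all its active bundles, then $H$ is synchronizable.
\end{lemma}
\begin{proof}
Let $O=H-C$, and let $A_1,\dots,A_m$ be the active bundles. For $0\le j\le m$, let $H_j$ be obtained from $H$ by redirecting the edges from $C$ to the exits of $A_{j+1},\dots,A_m$ to new sinks, one for each exit. In $H_j$ the only probe is $C$, and it watches $A_1,\dots,A_j$. We show by induction on $j$ that $H_j$ is synchronizable. The case $j=m$ is the lemma.

In $H_0$ we delete $C$ and use the zero potential. The cover consists of copies of $O$, so $H_0$ is synchronizable. Now suppose that $H_j$ is synchronizable, and let $A=A_{j+1}$. In $H_{j+1}$, give each vertex of $C$ the vector that is $-1$ on the colors of $A$ and $0$ on the other colors. Give all other vertices the zero vector. This preserves all clusters, so it is a move that deletes no probe. The cover has copies $O_t$ and $C_t$, for $t\in\R$. The exits of $C_t$ in $A$ lie in $O_{t+1}$, and its other exits lie in $O_t$ or are private sinks.

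Define $R_0=O$ and $R_l=H_j*R_{l-1}$, where the probe of $H_j$, which is open at $A$, is attached to the exits of $A$ in the most recently added copy of $O$. By Lemma~\ref{lem:join}, every $R_l$ is synchronizable. Each piece of the cover is a piece of a disjoint union of such chains $R_l$. Hence $H_{j+1}$ is synchronizable.
\end{proof}

\subsection{Scaling the bundles}

\begin{lemma}\label{lem:scale}
Let $M$ be a synchronizable marked network in which every probe watches all its active bundles. Then the underlying network of $M$ is resolvable.
\end{lemma}
\begin{proof}
We use induction on the rank of $M$. The case of rank $0$ is trivial. Let $(x,B)$ be a move that witnesses the rank, and let $R=M-B$. By induction, every piece of $R^x$ is resolvable. For each $q\in B$, apply Lemma~\ref{lem:split} to the vectors $x_b$ on the exits of $q$. We obtain a number $\gamma_{q,A}\ge0$ for each bundle $A$, and vectors $x^q_v$ for $v\in q$.

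Choose real numbers $\theta_{q,A}$, one for each $q\in B$ and each bundle $A$, that are linearly independent over $\Q$. Choose $\Q$-linear maps $\alpha,\beta:\R\to\R$ such that
\[
\alpha(\theta_{q,A})=0 \text{ and } \beta(\theta_{q,A})=\ln\gamma_{q,A}\ \text{ if }\gamma_{q,A}>0,
\qquad
\alpha(\theta_{q,A})=1\ \text{ if }\gamma_{q,A}=0 .
\]
Consider the potential on $M$ that is zero on $R$, and that on each $q\in B$ equals $-\theta_{q,A}$ in the colors of each bundle $A$. It preserves all clusters. Its cover has copies $R_t$ and $q_t$, for $t\in\R$, and the exits of $q_t$ in $A$ lie in $R_{t+\theta_{q,A}}$. We call $\alpha(t)$ the \emph{time} of $R_t$ and of $q_t$. No edge leads to a copy with an earlier time.

Let $K$ be a union of finitely many of these copies, such that no edge leaves $K$. Every piece of the cover is a piece of such a union, so it suffices to show that $K$ is resolvable. We use induction on the number of distinct times in $K$. Call a copy \emph{early} if it has the least time. Use the potential $e^{\beta(t)}x$ on each early $R_t$, the potential $e^{\beta(t)}x^q$ on each early $q_t$, and zero on the union $K'$ of the other copies.

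An exit of an early $q_t$ that corresponds to the exit $b$ in bundle $A$ then has the vector $e^{\beta(t)}\gamma_{q,A}\,x_b$. This also holds when $\gamma_{q,A}=0$, because in that case the exit lies in $K'$. By Lemma~\ref{lem:split}, the potential is valid at each early $q_t$ and does not preserve it. It is also valid on each early $R_t$ and on $K'$.

In the resulting cover, the clusters over the early copies $q_t$ have smaller weight than $C$, by Lemma~\ref{lem:cover}, and no edge enters their union from outside. Deleting them leaves a disjoint union of copies of $R^x$ and of $K'$. The pieces of $R^x$ are resolvable, and $K'$ is resolvable by induction. By Lemma~\ref{lem:closure} and $(*)$, every piece of the cover is resolvable, and hence so is $K$.
\end{proof}

Lemmata~\ref{lem:sync} and~\ref{lem:scale} complete the induction step in the proof of Lemma~\ref{lem:add}. Starting with the sinks of a network and adding its clusters in reverse topological order, we obtain the following.

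\begin{theorem}\label{thm:resolve}
Every finite network is resolvable.
\end{theorem}

\section{Random spanning trees}\label{sec:trees}

Let $G=(V,E,s)$ be $k$-connected from $s$. We construct a network $G_0$ as follows. Delete the edges entering $s$. Replace $s$ by a separate tail $b_e$ for each edge $e$ leaving $s$, and then reverse all edges. Every nonempty $X\subseteq V\setminus\{s\}$ now satisfies $|N(X)|\geq k$.

Next we reduce the out-degrees to $k$, as in Lov\'asz~\cite{Lovasz}. We treat the vertices $v\in V\setminus\{s\}$ in turn. By Menger's theorem, there are $k$ paths from $v$ to the vertices $b_e$ that pairwise share only $v$. We delete the edges leaving $v$ that are not on these paths. The inequality $|N(X)|\geq k$ is maintained: the paths show this if $v\in X$, and $N(X)$ does not change if $v\notin X$.

Finally, we add sinks $t_1,\dots,t_k$, and an edge with list $\{i\}$ from each $b_e$ to each $t_i$. All other edges get the list $[k]$. The result $G_0$ is a network.

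The \emph{list of a walk} is the intersection of the lists of its edges, or $[k]$ if it has no edges. A walk is \emph{live} if its list is nonempty. An \emph{unfolding} is a finite network $H$ with a map $\pi$ of its vertices to those of $G_0$, such that the following conditions hold.
\begin{itemize}
\item[(U1)] If $(v,u)$ is an edge of $H$, then $(\pi(v),\pi(u))$ is an edge of $G_0$ whose list contains the list of $(v,u)$.
\item[(U2)] If two live walks start at the same vertex and their last vertices have the same image under $\pi$, then they have the same last vertex and the same list.
\end{itemize}
An \emph{$i$-section} of $H$ is a map $\sigma$ from the vertices of $G_0$ to those of $H$, such that $\pi\circ\sigma$ is the identity, inner vertices are mapped to inner vertices, and every edge that leaves a vertex $\sigma(v)$ and has $i$ in its list ends in the image of $\sigma$. An unfolding is \emph{$\varepsilon$-balanced} if there is a random $i$-section $\sigma_i$ for each color $i$ such that, for all $v$, $i$ and $j$, the distributions of $\sigma_i(v)$ and $\sigma_j(v)$ have total variation distance at most $\varepsilon$. With the identity maps, $G_0$ is a $0$-balanced unfolding.

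\begin{lemma}\label{lem:step}
Let $x$ be a valid potential on an $\varepsilon$-balanced unfolding $H$, and let $\eta>0$. Then some piece of $H^x$ is an $(\varepsilon+\eta)$-balanced unfolding.
\end{lemma}
\begin{proof}
We map $(v,t)$ to $\pi(v)$. Condition (U1) is clear. For (U2), consider two live walks of $H^x$ that start at $(v,t)$ and whose last vertices have the same image. They project to live walks of $H$, which have a common last vertex $u$ and a common list $L$. Let $P$ be either projection. For $i\in L$ we have $x_u(i)-x_v(i)\le\ell_x(P)$, with equality if and only if $i$ is in the new list of every edge of $P$. Equality holds for some $i$, because the walk is live in $H^x$. So $\ell_x(P)$ is the maximum of $x_u-x_v$ on $L$, and the list of the walk is the set of colors that attain it. These do not depend on $P$, which proves (U2).

Let $\Delta$ be the finite set of all coordinates of $x$. Let $\tau=\sum_{d\in\Delta}n_d\,d$, where the $n_d$ are uniform in $\{1,\dots,m\}$ and are independent of each other and of the sections. For each $d\in\Delta$, the distributions of $\tau$ and $\tau+d$ have distance at most $1/m$. We take $m\geq2/\eta$ and define
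\[
\sigma_i'(v)=\big(\sigma_i(v),\ \tau+x_{\sigma_i(v)}(i)\big).
\]
If an edge $e=(u,u')$ of $H$ has $i\in L_x(e)$, then $x_u(i)+\ell_x(e)=x_{u'}(i)$. Hence $\sigma'_i$ is an $i$-section of any piece that contains its image, together with the clusters of the inner vertices in that image. The maps $\sigma_i'$ take finitely many values, so one piece serves for all of them. The distribution of $\sigma'_i(v)$ is within $\eta/2$ of that of $(\sigma_i(v),\tau)$. So this piece is $(\varepsilon+\eta)$-balanced.
\end{proof}

\begin{lemma}\label{lem:finished}
For every $\eta>0$ there is a finished $\eta$-balanced unfolding.
\end{lemma}
\begin{proof}
We show that if an $\varepsilon$-balanced unfolding $H$ exists, then so does a finished $(\varepsilon+\eta)$-balanced one, for every $\eta>0$. By Theorem~\ref{thm:resolve} we may use induction on the rank of $H$. If $H$ is not finished, we apply Lemma~\ref{lem:step} with $\eta/2$ to a potential that witnesses the rank. We then apply the induction hypothesis with $\eta/2$ to the resulting piece. The lemma is the case $H=G_0$.
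\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the random tree exists, then $k$ times the average of the paths $T[s,v]$ is a flow of value $k$ from $s$ to $v$ that respects unit capacities on the edges and on the other vertices. An integral such flow gives the required $k$ paths.

Conversely, let $G$ be $k$-connected from $s$, let $\eta>0$, and let $H$ be a finished $\eta$-balanced unfolding. Then $H$ is acyclic, and each inner vertex $u$ has exactly one outgoing edge of each color. Let $P_i(u)$ be the path that starts at $u$ and follows color $i$ until it reaches a sink. By (U2), a vertex $w\ne\pi(u)$ of $G_0$ lies in $\pi(P_i(u))$ for at most one color $i$.

Let $\sigma$ be an $i$-section. The path $P_i(\sigma(v))$ stays in the image of $\sigma$, so its projection is a path from $v$ to a sink of $G_0$. The edge that this path uses to leave a vertex depends only on that vertex. Hence these projections define a spanning tree $T(\sigma)$ of $G$. The path of $T(\sigma)$ to $v$ contains a vertex $w\neq s$ if and only if $w\in\pi(P_i(\sigma(v)))$. It contains an edge $e$ leaving $s$ if and only if $b_e\in\pi(P_i(\sigma(v)))$.

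Choose a color $i$ uniformly at random, and let $T=T(\sigma_i)$. For every $v\in V\setminus\{s\}$ and every vertex $w\ne v$ of $G_0$,
\[
\frac1k\sum_{i=1}^k\Pr\big[w\in\pi(P_i(\sigma_i(v)))\big]
\ \le\ \frac1k\sum_{i=1}^k\Pr\big[w\in\pi(P_i(\sigma_1(v)))\big]+\eta
\ \le\ \frac1k+\eta .
\]
So each vertex other than $s$ and $v$, and each edge leaving $s$, lies on $T[s,v]$ with probability at most $1/k+\eta$. The same bound holds for any other edge, since such an edge lies on $T[s,v]$ only if its tail does and is different from $v$. The distributions on the spanning trees of $G$ form a compact set, so the theorem follows by letting $\eta$ tend to $0$.
\end{proof}

\section{Applications}\label{sec:applications}

In this section $G=(V,E,s)$ is $k$-connected from $s$ and has $n\geq2$ vertices. In particular, $G$ may be any $k$-connected undirected graph with any root. We let $T$ be the random tree of Theorem~\ref{thm:main}.

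\subsection{Almost independent spanning trees}

\begin{corollary}\label{cor:few}
Let $0<\varepsilon\le1$ and $m=\lceil 9k\varepsilon^{-2}\ln n\rceil$. There are spanning trees $T_1,\dots,T_m$, not necessarily distinct, such that, for every $v\neq s$, each edge and each vertex other than $s$ and $v$ lies on at most $(1+\varepsilon)m/k$ of the paths $T_i[s,v]$.
\end{corollary}
\begin{proof}
Take $m$ independent samples of $T$. It suffices to check the vertices and the edges leaving $s$, so there are fewer than $2n^2\le n^3$ conditions. By the Chernoff bound, each one fails with probability at most $\exp(-\varepsilon^2m/(3k))\le n^{-3}$.
\end{proof}

Suppose that $s$ sends one packet along each of these trees. Then each edge carries at most a $(1+\varepsilon)/k$ fraction of the packets. If $f$ vertices or edges are faulty, then each nonfaulty vertex receives at least a $1-(1+\varepsilon)f/k$ fraction of the packets along fault-free paths. With $\varepsilon=0$, these are the guarantees that $k$ independent spanning trees would give.

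\subsection{Fault-tolerant broadcast}

\begin{corollary}
There are at most $\lceil k^2\ln n\rceil$ spanning trees such that, for every $v\neq s$ and every set $F\subseteq V\setminus\{s,v\}$ of at most $k-1$ vertices, the path to $v$ in one of the trees avoids $F$.
\end{corollary}
\begin{proof}
The path $T[s,v]$ avoids $F$ with probability at least $1-(k-1)/k=1/k$. So $\lceil k^2\ln n\rceil$ independent samples all fail with probability less than $n^{-k}$. There are at most $n^k$ pairs $(v,F)$.
\end{proof}

\subsection{Routing with individual costs}

Suppose that each vertex $v\ne s$ pays a cost $c(v,w)\geq0$ when its path passes through a vertex $w\notin\{s,v\}$. On its own, $v$ can choose a path whose cost is at most $\frac1k\sum_w c(v,w)$. Taking expectations in Theorem~\ref{thm:main} shows that nothing is lost in the total of these bounds when all vertices must use the same tree.

\begin{corollary}
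For all nonnegative costs $c(v,w)$ there is a spanning tree $T'$ such that
\[
\sum_{v\neq s}\ \sum_{w\in T'[s,v]\setminus\{s,v\}}c(v,w)\ \le\ \frac1k\sum_{v\neq s}\ \sum_{w\notin\{s,v\}}c(v,w).
\]
\end{corollary}

\begin{thebibliography}{99}

\bibitem{CGGHK} K.~Censor-Hillel, M.~Ghaffari, G.~Giakkoupis, B.~Haeupler, and F.~Kuhn. Tight bounds on vertex connectivity under vertex sampling. In \emph{Proc.\ 26th ACM-SIAM Symp.\ on Discrete Algorithms}, pages 2006--2018, 2015.

\bibitem{CGK} K.~Censor-Hillel, M.~Ghaffari, and F.~Kuhn. A new perspective on vertex connectivity. In \emph{Proc.\ 25th ACM-SIAM Symp.\ on Discrete Algorithms}, pages 546--561, 2014.

\bibitem{CM} J.~Cheriyan and S.~N. Maheshwari. Finding nonseparating induced cycles and independent spanning trees in 3-connected graphs. \emph{Journal of Algorithms}, 9:507--537, 1988.

\bibitem{CR} J.~Cheriyan and J.~H. Reif. Directed $s$-$t$ numberings, rubber bands, and testing digraph $k$-vertex connectivity. \emph{Combinatorica}, 14:435--451, 1994.

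\bibitem{CLY} S.~Curran, O.~Lee, and X.~Yu. Finding four independent trees. \emph{SIAM Journal on Computing}, 35:1023--1058, 2006.

\bibitem{DS} M.~Develin and B.~Sturmfels. Tropical convexity. \emph{Documenta Mathematica}, 9:1--27, 2004.

\bibitem{DFKPY} N.~Dragani\'c, K.~Frankston, M.~Krivelevich, A.~Pokrovskiy, and L.~Yepremyan. On independent spanning trees in random and pseudorandom graphs. arXiv:2509.26401, 2025.

\bibitem{Folner} E.~F{\o}lner. On groups with full Banach mean value. \emph{Mathematica Scandinavica}, 3:243--254, 1955.

\bibitem{GT} L.~Georgiadis and R.~E. Tarjan. Dominator tree certification and divergent spanning trees. \emph{ACM Transactions on Algorithms}, 12(1):11, 2016.

\bibitem{Gross} J.~L. Gross. Voltage graphs. \emph{Discrete Mathematics}, 9:239--246, 1974.

\bibitem{HuckDisproof} A.~Huck. Disproof of a conjecture about independent branchings in $k$-connected directed graphs. \emph{Journal of Graph Theory}, 20:235--239, 1995.

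\bibitem{HuckAcyclic} A.~Huck. Independent branchings in acyclic digraphs. \emph{Discrete Mathematics}, 199:245--249, 1999.

\bibitem{HuckPlanar} A.~Huck. Independent trees and branchings in planar multigraphs. \emph{Graphs and Combinatorics}, 15:211--220, 1999.

\bibitem{IR} A.~Itai and M.~Rodeh. The multi-tree approach to reliability in distributed networks. \emph{Information and Computation}, 79:43--59, 1988.

\bibitem{LLW} N.~Linial, L.~Lov\'asz, and A.~Wigderson. Rubber bands, convex embeddings and graph connectivity. \emph{Combinatorica}, 8:91--102, 1988.

\bibitem{Lovasz} L.~Lov\'asz. Connectivity in digraphs. \emph{Journal of Combinatorial Theory, Series B}, 15:174--177, 1973.

\bibitem{Oxley} J.~Oxley. \emph{Matroid Theory}. Oxford University Press, second edition, 2011.

\bibitem{Whitty} R.~W. Whitty. Vertex-disjoint paths and edge-disjoint branchings in directed graphs. \emph{Journal of Graph Theory}, 11:349--358, 1987.

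\bibitem{ZI} A.~Zehavi and A.~Itai. Three tree-paths. \emph{Journal of Graph Theory}, 13:175--188, 1989.

\end{thebibliography}

\end{document}
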